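# Persistence and permanence of tropically endotactic systems: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunner and Craciun stated that two-dimensional tropically endotactic differential inclusions are persistent with bounded trajectories, and that polynomial systems strictly embedded in them are permanent. We show that both statements fail in that generality, because solutions can spiral outward. We then give a short proof of both under an additional closing condition, with strictness required uniformly in time. The closing condition holds in all of their examples, and it is the weakest condition on the separating lines that suffices. One Lyapunov function yields both theorems.

## 1. Introduction

Models of reacting chemicals and interacting populations are often differential equations with polynomial or power law right-hand sides. A first question about such a model is whether a variable can die out or grow without bound. A system on $\mathbb R^d_{>0}$ is *persistent* if each solution keeps a positive distance from the coordinate hyperplanes. It is *permanent* if a single compact subset of $\mathbb R^d_{>0}$ eventually contains every solution.

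Craciun, Nazarov and Pantea [5] proved permanence of two-species endotactic systems by constructing invariant polygons. Brunner and Craciun [3] extended the method to a wider class, which they called tropically endotactic. Results in higher dimensions use the structure of a reaction network or a toric differential inclusion [1, 4, 6]. They include a recent proof of permanence for weakly reversible systems with fixed rates [8]. These results do not cover the class of [3], and we know of no other proof or correction of its main theorems.

The systems in question have the form
$$\dot x=f_{\kappa(t)}(x),\qquad f_\kappa(x)=\sum_k\kappa_k\,x^{s_k}v_k,\tag{1.1}$$
where $s_k,v_k\in\mathbb R^2$ and the measurable coefficients satisfy $\varepsilon\le\kappa_k(t)\le1/\varepsilon$. They are called *v$\kappa$-polynomial systems*. In [3] they are embedded in differential inclusions that assign a cone of velocities to each region of a fan in logarithmic coordinates. Such an inclusion is tropically endotactic when these cones avoid certain escape directions.

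**With the escape directions computed in [3], its Theorems 1.1 and 1.2 are false**, so we cannot prove them as stated. Section 5.1 gives a counterexample to both. The gap is at the step where the four pieces of the invariant polygon are joined. The sliding lemma of [3] makes consecutive sides meet, but it does not make the last side meet the first. We call an inclusion *closable* when a product of explicit ratios can be made equal to $1$ (Definition 2.5), and prove the following.

**Theorem 1.1.** *A closable tropically endotactic differential inclusion on $\mathbb R^2_{>0}$ is persistent and has bounded trajectories.*

**Theorem 1.2.** *A two-dimensional v$\kappa$-polynomial system that is uniformly strictly embedded in a closable tropically endotactic differential inclusion is permanent.*

To verify closability, it is enough to check that two particular vectors lie outside two particular cones (Proposition 2.6). Without closability, only solutions that wind without bound can escape (Proposition 3.3).

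The idea of matching straight sides along power curves, and of using the polygons as level sets, comes from [3, 5]. The simplification is that one formula describes the side at every ray. Neighboring sides are then matched by inverting a monotone function. This replaces the case-by-case construction, the implicit function lemma and the subgradient calculus of [3]. Deciding stability by the expansion over one turn is familiar from planar switched systems [2, 9]. Axis-parallel cycles in logarithmic coordinates are studied in [7].

Finally, we show that the closing condition cannot be weakened, and we verify it for the examples of [3].

## 2. Differential inclusions

### 2.1. Piecewise constant cone differential inclusions

We write $X=\log x$ and $x=e^X$, coordinatewise. Cones are closed and convex. A *fan* $\mathcal N$ in the $X$-plane consists of the origin, finitely many rays, and the sectors between consecutive rays, each of angle less than $\pi$.

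Fix $\varrho\in(0,1)$ and put $L=|\log\varrho|$. Each cone $N$ of the fan has a fattened version $\mathrm{fat}(N)$:

- The *core* $\mathrm{fat}(0)$ is the compact set of points within distance $L$ of at least two rays.
- The *strip* of a ray is the set of points within distance $L$ of it, less the interior of the core.
- A fattened sector is the sector less the interior of the union of the core and the strips.

Given a cone $K(N)$ for each $N$, the *$\mathcal N$-cone differential inclusion* is
$$\dot x\in\mathcal K(x)=\bigcup_{N:\ \log x\in\mathrm{fat}(N)}K(N).$$
An inclusion $\dot x\in F(x)$ is *embedded* in it if $F(x)\subseteq\mathcal K(x)$ for all $x$.

### 2.2. Persistence

A *solution* is a locally absolutely continuous curve in $\mathbb R^2_{>0}$ that satisfies the inclusion almost everywhere. The inclusion is persistent and has bounded trajectories exactly when $\log x(t)$ is bounded in forward time for every solution.

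### 2.3. Escape directions

In [3], the cone $B^\delta(N)$ is generated by the late tangents of curves $\exp(rt+(1-\alpha e^{-\beta t})p)$, with $r\in N$ and $p\perp r$, that eventually stay in the region of $N$. These cones are displayed in [3, Figure 2]. For a ray through $r$ with $r_2\ge r_1$, the result is the following cone, where $\theta>0$ is small.

| $r$ | $E^\theta(r)$ |
|---|---|
| $r_2>r_1$ and $r_1r_2\ne0$ | generated by $(0,\operatorname{sgn}r_2)$ and $(\theta\operatorname{sgn}r_1,\operatorname{sgn}r_2)$ |
| $(0,1)$ | generated by $(\theta,1)$ and $(-\theta,1)$ |
| $(-1,0)$ | $\{v:v_1\le0\}$ |
| $\pm(1,1)$ | $\pm\mathbb R^2_{\ge0}$ |

For $r_1>r_2$, exchange the coordinates. We need two properties of these cones.

- **(B1)** If $r\neq 0$ is in the relative interior of $N$, then $B^\delta(N)\supseteq E^\theta(r)$ for some $\theta>0$.
- **(B2)** If $\pm X_i>0$ on $N\setminus\{0\}$, then $\pm v_i\ge0$ on $B^\delta(N)$ for small $\delta$.

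Property (B2) holds because the $i$th coordinate of every escape curve is then eventually monotone. The theorems use only (B1), and the counterexample uses only (B2).

*Remark 2.1.* The defining formula for $B^\delta(N)$ in [3] cannot be taken literally, since it lets $\alpha$ and $\beta$ vary at a fixed time $t$. The choice $\alpha=e^{\beta t}$ gives the tangents $(e^{r_it}(r_i+\beta p_i))_{i=1,2}$, which generate a half-plane that turns with $r$. Every sector would then have $B^\delta(N)=\mathbb R^2$, and the theorems would be vacuous. We work with the cones that [3] computes and uses in its proof.

### 2.4. Tropically endotactic differential inclusions

**Definition 2.2** ([3])**.** An inclusion is *tropically endotactic* if it is embedded in an $\mathcal N$-cone inclusion with two properties. For each $N\ne0$, we have $K(N)\cap B^\delta(N)^\circ=\emptyset$ for some $\delta>0$. Whenever $N$ is a face of $M$, we have $K(M)\subseteq K(N)$.

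List the rays of the fan, together with the six *special directions* $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$, clockwise as $r^1,\dots,r^m$. Indices are taken modulo $m$. Let $S_j$ be the open sector from $r^j$ to $r^{j+1}$, and put
$$U_j=S_{j-1}\cup\mathbb R_{>0}\,r^j\cup S_j .$$
Write $K_j=K(N)$, where $N$ is the cone of the fan with $r^j$ in its relative interior. Since the special directions are in the list, we have:

$(*)$ If one of $X_1$, $X_2$, $X_1-X_2$ is nonzero at $r^j$, then it has the same sign throughout $U_j$.

**Definition 2.3.** A vector $n\ne0$ is *outward* for $r$ if $n_ir_i>0$ for every index $i$ that maximizes $r_i$ among the indices with $n_i\ne0$.

In other words, the leading terms of $n\cdot e^{sr}$ increase with $s$.

**Lemma 2.4.** *Each $r^j$ has an outward vector $n^j$ such that $n^j\cdot v\le0$ for all $v\in K_j$.*

*Proof.* Put $r=r^j$. By (B1), $K_j$ misses the interior of some $E^\theta(r)$. Hence some $n\ne0$ is nonpositive on $K_j$ and nonnegative on $E^\theta(r)$. In the four rows of the table, this gives respectively:

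1. $n_2r_2>0$, or else $n_2=0$ and $n_1r_1>0$;
2. $n_2>0$;
3. $n_2=0$ and $n_1<0$;
4. $\pm n\in\mathbb R^2_{\ge0}$.

In each case $n$ is outward. ∎

We call such vectors $n^j$ *normals*, and define
$$\lambda_j(X)=\bigl|\max\{X_i:n^j_i\ne0\}\bigr|.$$
By $(*)$, an index that attains this maximum at $X\in U_j$ also attains it at $r^j$, and then $X_i$ has the sign of $r^j_i\neq0$. In particular, $\lambda_j>0$ on $U_j$.

**Definition 2.5.** A tropically endotactic inclusion is *closable* if the embedding, the normals, and points $u^j\in S_j$ can be chosen so that
$$\prod_{j=1}^m\frac{\lambda_{j+1}(u^j)}{\lambda_j(u^j)}=1.\tag{C}$$

Each factor is $1$, $|u^j_1/u^j_2|$ or $|u^j_2/u^j_1|$. The product is the logarithmic expansion, over one turn, of a polygonal line with normals $n^j$ and corners in the directions $u^j$.

**Proposition 2.6.** *Let $r^+$ and $r^-$ be the neighbors of $(-1,0)$ in the list, above and below the axis, and let $K_+$ and $K_-$ be their cones. If $(0,1)\notin K_+$ and $(0,-1)\notin K_-$, then the inclusion is closable.*

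*Proof.* Choose $n'$ nonpositive on $K_\pm$ with $\pm n_2'>0$. If the normal at $r^\pm$ has second coordinate zero, add a small positive multiple of $n'$ to it. It remains outward.

The two sectors adjacent to $(-1,0)$ now contribute the factors $|u_1/u_2|$ (below) and $|u_2/u_1|$ (above). As $u\to(-1,0)$, the first tends to $\infty$ and the second to $0$. So the product in (C) takes values on both sides of $1$, and by continuity it takes the value $1$. ∎

The vectors $(0,\pm1)$ already lie in $E^\theta(r^\pm)$. Thus this test adds to Definition 2.2 only the exclusion of two boundary directions.

## 3. Persistence of tropically endotactic differential inclusions

**Theorem 3.1.** *Let $\dot x\in F(x)$ be tropically endotactic and closable. There is a locally Lipschitz function $\Lambda$ on $\mathbb R^2_{>0}$, with compact sublevel sets, that is nonincreasing along every solution. Consequently the inclusion is persistent and has bounded trajectories, and a nested family of compact forward invariant regions covers $\mathbb R^2_{>0}$.*

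We will obtain $\Lambda$ by gluing increasing functions of the linear forms $n^j\cdot x$. Let $\sigma_j$ be the sign of $\max\{r^j_i:n^j_i\ne0\}$, and put
$$\ell_j(x)=\sigma_j\log(\sigma_j\,n^j\cdot x).$$
Wherever $\ell_j$ is defined, its gradient is $n^j/|n^j\cdot x|$.

**Lemma 3.2.** *Let $W\subset U_j\cup\{0\}$ be a closed cone. For $X\in W$ with $|X|$ large:*

*(a) $\mathcal K(e^X)\subseteq K_j$;*

*(b) $\ell_j(e^X)$ is defined and equals $\lambda_j(X)+O(1)$.*

*Moreover, for $u\in S_{j-1}\cup S_j$:*

*(c) $\frac{d}{ds}\ell_j(e^{su})\to\lambda_j(u)>0$ as $s\to\infty$.*

*Proof.* (a) Far from the origin, $W$ misses the core and the strips of all rays other than $r^j$. A sector $N$ of the fan that contains $X$ also contains $r^j$, either in its interior or as a face. In both cases $K(N)\subseteq K_j$.

(b) Drop the index $j$. Let $i$ attain the maximum that defines $\lambda(X)$, and let $k$ be the other index. Then $i$ also attains it at $r$. So $n_i$, $r_i$ and $X_i$ all have sign $\sigma$, and $\lambda(X)=\sigma X_i$.

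If $\sigma n_k\ge0$, then $\sigma n\cdot e^X$ lies between $|n_i|e^{X_i}$ and $(|n_1|+|n_2|)e^{X_i}$. If $\sigma n_k<0$, outwardness forces $r_k<r_i$. By $(*)$ and homogeneity, $X_i-X_k\ge c|X|$ on $W$ for some $c>0$, so the $k$th term is negligible. In both cases $\ell(e^X)=\sigma X_i+O(1)$.

(c) The derivative is $\sigma\sum_in_iu_ie^{su_i}/\sum_in_ie^{su_i}$. Since $u_1\ne u_2$, one index dominates both sums, and the limit is $\lambda(u)$. ∎

*Proof of Theorem 3.1.* Fix normals and points $u^j$ that satisfy (C).

**Choice of the cones.** The normal at $(-1,0)$ has second coordinate zero, and the normal at $(0,1)$ does not. We may therefore renumber cyclically so that $S_m$ lies in the second quadrant, $n^m_2=0$ and $n^1_2\ne0$. On $S_m$ the ratio $\lambda_1/\lambda_m=|X_2/X_1|$ then increases strictly in the clockwise direction.

Put $c_1=1$ and $c_{j+1}=c_j\lambda_j(u^j)/\lambda_{j+1}(u^j)$ for $j<m$. Condition (C) says that $c_1\lambda_1(u^m)=c_m\lambda_m(u^m)$. Choose $u^-,u^+\in S_m$ on the counterclockwise and clockwise sides of $u^m$, respectively. Then
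$$c_1\lambda_1(u^-)<c_m\lambda_m(u^-),\qquad c_1\lambda_1(u^+)>c_m\lambda_m(u^+).\tag{3.1}$$
Define
$$W_1=\mathrm{Cone}(u^-,u^1),\qquad W_j=\mathrm{Cone}(u^{j-1},u^j)\quad(1<j<m),\qquad W_m=\mathrm{Cone}(u^{m-1},u^+).$$
These cones cover the plane, and $W_j\subset U_j\cup\{0\}$. For $j<m$, the cones $W_j$ and $W_{j+1}$ meet along the ray of $u^j$. The cones $W_m$ and $W_1$ overlap in $\mathrm{Cone}(u^-,u^+)$.

**Gluing.** Put $\phi_1(s)=s$. For $j<m$, define $\phi_{j+1}$ near $+\infty$ by
$$\phi_{j+1}\bigl(\ell_{j+1}(e^{su^j})\bigr)=\phi_j\bigl(\ell_j(e^{su^j})\bigr)\qquad(s\text{ large}).$$
By Lemma 3.2(c), the two inner functions of $s$ eventually have positive derivative. They are asymptotic to $\lambda_{j+1}(u^j)s$ and $\lambda_j(u^j)s$. By induction, each $\phi_j$ is well defined and smooth near $+\infty$, with $\phi_j'>0$ and $\phi_j(s)\sim c_js$.

Put $V_j=\phi_j\circ\ell_j$. On the far part of $W_j$, its gradient is a positive multiple of $n^j$, and $V_j(e^X)\sim c_j\lambda_j(X)$ by Lemma 3.2(b). For $|\log x|\ge R$, with $R$ large, define
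$$V(x)=\max\{V_j(x):\log x\in W_j\}.$$
Along the ray of $u^j$, for $j<m$, the functions $V_j$ and $V_{j+1}$ agree. In the overlap, $V=\max(V_1,V_m)$. By (3.1), $V=V_m$ near the ray of $u^-$, and $V=V_1$ near the ray of $u^+$. Hence $V$ is locally Lipschitz. It tends to infinity with $|\log x|$.

**Monotonicity.** Choose $c_*$ greater than the maximum of $V$ on $|\log x|=R$. Put $\Lambda=\max(V,c_*)$ where $|\log x|\ge R$, and $\Lambda=c_*$ elsewhere. This function is locally Lipschitz and has compact sublevel sets.

Let $x(t)$ be a solution. Two absolutely continuous functions have the same derivative almost everywhere on the set where they agree. So $\frac{d}{dt}\Lambda(x(t))=0$ almost everywhere on the set where $\Lambda=c_*$. At almost every other time,
$$\frac{d}{dt}\Lambda(x(t))=\nabla V_j(x(t))\cdot\dot x(t)\quad\text{for some $j$ with }\log x(t)\in W_j.\tag{3.2}$$
This is nonpositive, because $\dot x\in K_j$ by Lemma 3.2(a). The required regions are $\mathcal R_c=\{\Lambda\le c\}$ for $c\ge c_*$. ∎

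Condition (C) was used only in the overlap. The same argument therefore gives a result under the original hypothesis alone.

**Proposition 3.3.** *Consider a solution of any tropically endotactic inclusion. If $\log x(t)\ne0$ for all $t$, and a continuous polar angle of $\log x(t)$ stays bounded, then $\log x(t)$ stays bounded in forward time.*

*Proof.* Choose any points $u^j\in S_j$. Lift $\log x(t)$ and the cones $\mathrm{Cone}(u^{j-1},u^j)$ to the universal cover of the punctured plane. The lifted solution stays in finitely many consecutive cones. Apply the gluing and monotonicity steps to this chain, which has no overlap. ∎

## 4. Polynomial dynamical systems with variable coefficients

### 4.1. Definitions

Let $\Theta$ be the closure of the range of $\kappa(t)$ in (1.1). It is compact. We say that (1.1) is *uniformly strictly embedded* in $\dot x\in F(x)$ if $f_\kappa(x)\in F(x)^\circ$ for all $x$ and all $\kappa\in\Theta$.

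For constant coefficients this is the strict embedding of [3]. It also holds whenever strictness is verified for all coefficients in $[\varepsilon,1/\varepsilon]$.

*Remark 4.1.* In [3], strictness is required only at each finite time, and this is not enough. The field $g=(1-x_1,1-x_2)$ is strictly embedded in the toric inclusion (Section 5.3) of the six special directions. Hence so is the v$\kappa$-polynomial system $\dot x=(1+e^{-t})g-g$. Its solutions satisfy $x_i(t)-1\to e^{-1}(x_i(0)-1)$, so it is not permanent.

### 4.2. Permanence of tropically endotactic systems

**Theorem 4.2.** *Suppose (1.1) is uniformly strictly embedded in a closable tropically endotactic inclusion. Then every solution exists for all $t\ge0$, enters the compact set $\mathcal R_{c_*+1}$, and remains there. In particular, the system is permanent.*

*Proof.* A solution stays in some compact set $\mathcal R_c$, so it exists for all $t\ge0$. Put $A=\{c_*+1\le\Lambda\le c\}$.

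Let $x\in A$ with $\log x\in W_j$. By Lemma 3.2(a), $F(x)^\circ\subseteq\{v:n^j\cdot v<0\}$. Thus the continuous function $\nabla V_j(x)\cdot f_\kappa(x)$ is negative on the compact set $(A\cap e^{W_j})\times\Theta$. So there is $\eta>0$ such that it is at most $-\eta$ on that set for every $j$.

By (3.2), $\Lambda$ decreases at rate at least $\eta$ while the solution is in $A$. The solution therefore reaches the forward invariant set $\mathcal R_{c_*+1}$ in finite time. ∎

This proves Theorems 1.1 and 1.2.

## 5. Example systems

### 5.1. A tropically endotactic system that is not permanent

Take the fan with the following four rays and cones.

| ray | $(-1,3)$ | $(3,1)$ | $(1,-3)$ | $(-3,-1)$ |
|---|---|---|---|---|
| $K$ | $v_1\ge0$ | $v_2\le0$ | $v_1\le0$ | $v_2\ge0$ |

Give each sector the intersection of the cones of its two edges, and put $K(0)=\mathbb R^2$.

The sectors that end, in the clockwise sense, at these four rays satisfy $X_1<0$, $X_2>0$, $X_1>0$ and $X_2<0$, respectively. By (B2), the cones of each such sector and of its final ray miss the interiors of their escape cones. So the inclusion is tropically endotactic.

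Now consider the path in the $X$-plane
$$(-1,3)\to(9,3)\to(9,-27)\to(-81,-27)\to(-81,243)\to\cdots$$
Each segment crosses one sector, parallel to a coordinate axis, in a direction allowed by the cone of that sector. The exponential of this path is therefore a solution. It is neither bounded nor persistent, contrary to [3, Theorem 1.1].

Next consider the polynomial system
$$\dot x=x(7P-Q),\qquad\dot y=-y(P+7Q),\qquad P=x^3y^4-x,\quad Q=x^4y-y^3.\tag{5.1}$$
Put $p=X_1+2X_2$, $q=2X_1-X_2$ and $w=2x^2y^2$. Then $P=w\sinh p$ and $Q=w\sinh q$, so
$$\dot X_1=w(7\sinh p-\sinh q),\qquad\dot X_2=-w(\sinh p+7\sinh q).$$

We claim that (5.1) is strictly embedded in the inclusion above, with $L=1$. In the orthonormal coordinates $\xi=(p+q)/\sqrt{10}$ and $\zeta=(p-q)/\sqrt{10}$, the rays are the half-axes. The core is the square $|\xi|,|\zeta|\le1$, where every velocity is allowed. Outside the core we use the inequality $\sinh(a+\sqrt{10})>7\sinh a$ for $a\ge0$.

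- If $\zeta>1$ and $|\xi|\le1$, then $p>0>q$, so $\dot x>0$.
- If $\xi>1$ and $|\zeta|\le1$, then $p,q>0$, so $\dot y<0$.
- If $\xi>1$ and $\zeta>1$, then $p>|q|+\sqrt{10}$, so $\dot x>0$ and $\dot y<0$.
- If $\xi>1$ and $\zeta<-1$, then $q>|p|+\sqrt{10}$, so $\dot x<0$ and $\dot y<0$.

The symmetry $X\mapsto-X$ covers the other four regions, which proves the claim.

On the other hand, $\dot p=5w(\sinh p-3\sinh q)$ and $\dot q=5w(3\sinh p+\sinh q)$. Hence
$$\frac{d}{dt}(\cosh p+\cosh q)=5w(\sinh^2p+\sinh^2q).$$
This is positive except at the equilibrium $(1,1)$. So every other solution leaves every compact subset of $\mathbb R^2_{>0}$, contrary to [3, Theorem 1.2].

### 5.2. Necessity of the closing condition

Suppose the rays $r^j$ of a fan include the special directions, and let $n^j$ be outward for $r^j$. The largest inclusion with these normals has
$$K_j=\{v:n^j\cdot v\le0\},\qquad K(\overline{S_j})=K_j\cap K_{j+1},\qquad K(0)=\mathbb R^2 .$$
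It avoids the interiors of the escape cones in [3, Figure 2], since an outward vector for $r$ is nonnegative on $E^\theta(r)$ for small $\theta$. The next result is not needed for the theorems. It shows that no weaker condition on the normals can replace (C).

**Proposition 5.1.** *If no points $u^j$ satisfy (C), then for all small $\varrho$ this inclusion has a solution that is neither bounded nor persistent.*

*Proof.* By connectedness, the product in (C) is always greater than $1$ or always less than $1$. Exchanging the coordinates inverts it, so we may assume the former. Put $\mu_j=\inf_{S_j}\lambda_{j+1}/\lambda_j$. Then $\prod_j\mu_j\ge1$, and each $\mu_j$ is positive. Number the rays as in Section 3.

The fattened sector is $D_j=Lz^j+\overline{S_j}$ for a fixed $z^j\in S_j$. On $\overline{S_j}$ the function $\lambda_{j+1}-\mu_j\lambda_j$ is linear and nonnegative. It is therefore at least $g_jL$ on $D_j$, where $g_j\ge0$ is its value at $z^j$. We have $g_m>0$, because $\lambda_1/\lambda_m$ is not constant on $S_m$.

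On $D_j$ we have $|X_1-X_2|\ge L$. So, for large $L$ and $k=j,j+1$, the difference $\ell_k(e^X)-\lambda_k(X)$ is bounded independently of $L$, and its gradient is $O(e^{-L})$. In particular, with $C$ independent of $L$,
$$\ell_{j+1}\ge\mu_j\ell_j+g_jL-C\quad\text{on }D_j.\tag{5.2}$$

If $\lambda_k$ is positive on both edges of $S_j$, then $\ell_k$ increases in both edge directions. Each high level set of $\ell_k$ then crosses $D_j$ in a single arc. In the $x$-plane this arc is a segment with clockwise direction $t^k=(n^k_2,-n^k_1)$. Likewise, each high level set of $\ell_j$ crosses the strip of $r^j$ in one segment, which a solution may follow.

A solution can also cross $D_j$ clockwise. The function $\lambda_{j+1}$ is positive on both edges, since $\lambda_{j+1}\ge\mu_j\lambda_j$. There are two cases.

- If $n^j\cdot t^{j+1}\le0$, then $t^{j+1}\in K(\overline{S_j})$, and we follow a level line of $\ell_{j+1}$.
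- Otherwise $n^{j+1}\cdot t^j=-n^j\cdot t^{j+1}<0$, so $t^j\in K(\overline{S_j})$. Also $\lambda_j(r^{j+1})>0$. Indeed, if it vanished, $\ell_j$ would be bounded on the second edge of $D_j$. It would then decrease along high level lines of $\ell_{j+1}$, contrary to $n^j\cdot t^{j+1}>0$. So we may follow a level line of $\ell_j$.

Apply (5.2) at the point where the solution changes lines. From level $\ell_j=s$ in one strip, the solution reaches level $\ell_{j+1}\ge\mu_js+g_jL-C$ in the next. A full turn therefore takes $s$ to at least $s+g_mL-C'$, with $C'$ independent of $L$. For large $L$ this exceeds $s+1$. Starting from a large $s$, the solution crosses the strips of $(1,0)$ and $(-1,0)$ at levels that tend to infinity. ∎

### 5.3. The examples of Brunner and Craciun

The inclusions used in [3, Section 5] all pass the test of Proposition 2.6.

- **The modified Lotka–Volterra system.** Here $r^+=(0,1)$, whose normal has $n_2>0$, so $(0,1)\notin K_+$. At $r^-=(-1,-1)$ the cone is generated by $(1,\epsilon_1)$ and $(\epsilon_2,-1)$ with $\epsilon_2>0$. It does not contain $(0,-1)$.
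- **The chemical reaction system.** Here $r^\pm=(-1,\pm1)$. The cone $K_+$ is a thin cone around $(2,1)$, and $K_-$ is generated by $(2,1)$ and $(0,1)$.
- **Weakly reversible systems.** These embed in *toric* inclusions [4], in which $K(N)$ is the polar cone of $N$. Then $r^\pm\cdot v\le0$ on $K_\pm$, while $r^\pm\cdot(0,\pm1)>0$.

The test still holds after a slight widening of the cones. Thus the closing condition costs none of the applications in [3].

## 6. Future work

Proposition 5.1 concerns the largest inclusion with given normals. Smaller cones can block rotation even when (C) fails, and it would be useful to have an exact criterion in terms of the cones themselves. Any extension to higher dimensions will also need a hypothesis that controls cycles among the regions of the fan.
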